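\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{\overline{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic balls covering complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected complex manifold of dimension $n$ is the union of
at most $600\,n^3$ open sets biholomorphic to the unit ball. Complex tori need
at least $2n+1$ such sets. The proof rests on a covering of $\C^n$ by $O(n^3)$
packings of small complex ellipsoids. With round balls in place of ellipsoids,
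exponentially many packings are necessary, even if the radii may vary.
\end{abstract}

\maketitle

\section{Introduction}
Forn{\ae}ss and Stout showed that every connected complex manifold $M$ is the
image of a polydisc \cite{FS77}, and also of a ball \cite{FS82}, under a
locally biholomorphic map with finite fibres. Next to this stands the problem
of minimal atlases: how many open sets biholomorphic to the unit ball
$B\subset\C^n$, $n=\dim M$, are needed to cover $M$? We denote this number by
$b(M)$. Since balls are contractible, the Lusternik--Schnirelmann category
gives
\[
   b(M)\geq 2n+1\quad\text{for every complex torus }M .
\]
For closed connected smooth or contact manifolds, the dimension plus one is also
an upper bound for the corresponding number (see \cite{Luft} and \cite{CKS}, and
\cite{RS} for the symplectic case). The usual method is to cover the manifold
by a few families of disjoint small cubes and to enclose each family in one
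chart. It does not carry over to $b(M)$, because for $n\geq2$ no sufficiently
small neighbourhood of a cube is biholomorphic to $B$.

The enclosing step was recently carried out in \cite{S6}. In the course of
answering a question from \cite{FS82}, it is shown there that finitely many
disjoint closed coordinate balls lie in a single domain biholomorphic to $B$.
As an application, $b(M)\leq 8$ for compact surfaces and $b(M)\leq 12$ for
compact threefolds. In arbitrary dimension one can combine this step with
coverings by round balls, but the resulting bound is exponential in $n$, and we
know of no subexponential bound in the literature. Here we show that the growth
is polynomial. We do not determine its exact order, and for $n=2,3$ the
constants of \cite{S6} are much better than ours.

Some terminology is needed for the statements. Manifolds are Hausdorff and
second countable. A \emph{packing} is a family of pairwise disjoint compact
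sets. By an \emph{ellipsoid} we always mean a set
\[
  E=\{z\in\C^n: q_E(z)\leq 1\},\qquad
  q_E(z)=\sum_{j=1}^n\frac{|z_j-c_j|^2}{r_j^2},
\]
with $c\in\C^n$ and $r_j>0$. It is a \emph{round ball} if all $r_j$ are equal.

\begin{theorem}\label{thm:ellipsoids}
Let $X\subset\C^n$ be compact and $\delta>0$. Then $X$ is covered by the
interiors of finitely many ellipsoids of diameter at most $\delta$ which can be
divided into at most $600\,n^3-2n$ packings.
\end{theorem}

Passing from $\C^n$ to a manifold costs only $2n$ further packings, and we
obtain our main theorem.

\begin{theorem}\label{thm:manifolds}
Every connected complex manifold $M$ of dimension $n\geq 1$ satisfies
$b(M)\leq 600\,n^3$.
\end{theorem}

On compact manifolds the ball can be exchanged for any smoothly bounded model
domain.

\begin{corollary}\label{cor:domains}
Let $D\subset\C^n$ be a bounded domain with boundary of class $C^2$. Every
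compact connected complex manifold of dimension $n$ is the union of at most
$600\,n^3$ open sets biholomorphic to $D$.
\end{corollary}

The ellipsoids that we use are extremely eccentric. Round balls cannot replace
them, however cleverly the radii are chosen.

\begin{proposition}\label{prop:round}
There is an absolute constant $c>0$ with the following property. If
$\cB\subset\C^n$ is covered by $k$ packings of round balls of radii at most
$1/(256n^3)$, then $k\geq c\,2^n/(n^2\log 2n)$.
\end{proposition}

Section 2 proves Theorem \ref{thm:ellipsoids} by induction on $n$. We first use
$O(n^2)$ packings to cover $\C^{n-1}\times\C$ up to holes which are very sparse
in \emph{every} fibre $\{z\}\times\C$. Sparse holes can then be closed by
ellipsoids lying over those of dimension $n-1$, so the number of packings
increases by addition rather than by multiplication. In Section 3 we transfer
the covering to a manifold and enclose each packing in one ball. Section 4
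contains the proof of Proposition \ref{prop:round}, and Section 5 discusses the
remaining gap.

\section{Covering space by ellipsoids}
For $0<a<1$ we call $\{q_E\leq 1-a\}$ the \emph{$a$-core} of the ellipsoid $E$.
Put
\[
  \lambda_i=2^{2^i},\qquad \Lambda_n=\lambda_{5n^2},\qquad
  k_1=9,\qquad k_n=k_{n-1}+720n^2+864n+144 .
\]
The following form of Theorem \ref{thm:ellipsoids} is suited to induction.

\begin{proposition}\label{prop:induction}
There is a family of ellipsoids in $\C^n$, with bounded diameters, which is a
union of $k_n$ packings and whose $\Lambda_n^{-1}$-cores cover $\C^n$.
\end{proposition}

We begin with a quantitative form of the familiar greedy packing by balls of
decreasing radii. What matters is that the smallest radius is a fixed power of
the uncovered density.

\begin{lemma}\label{lem:greedy}
For $d\geq 1$ and $0<\varepsilon\leq 1/2$ there is a $\Z^d$-periodic packing of
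closed Euclidean balls in $\R^d$, with radii between $\varepsilon^{2^{d+2}}$
and $1/4$, whose complement has density at most $\varepsilon$.
\end{lemma}

\begin{proof}
We work in $\R^d/\Z^d$. For $i=2,3,\dots$ add as many balls of radius $2^{-i}$
as possible, one at a time, keeping all balls disjoint. Let $v_i$ be the volume
added at stage $i$, and set
\[
   u_i=1-\sum_{l\leq i}v_l,\qquad w_i=\sum_{l\leq i}2^{l-i}v_l .
\]
After stage $i$ every point is within distance $2^{-i}$ of a chosen ball. Hence
\[
   u_i\leq\sum_{l\leq i}v_l\big((1+2^{l-i})^d-1\big)\leq(2^d-1)w_i ,
\]
that is, $u_i+w_i\leq 2^dw_i$. It follows that
\[
   u_{i+1}+w_{i+1}=u_i+\tfrac12w_i\leq(1-2^{-d-1})(u_i+w_i).
\]
As $u_2+w_2=1$, we get $u_i\leq\exp(-(i-2)/2^{d+1})$. Stop at
$i=2+\lceil 2^{d+1}\ln(1/\varepsilon)\rceil$. Then $u_i\leq\varepsilon$ and
$2^{-i}\geq\frac18\varepsilon^{2^{d+1}}\geq\varepsilon^{2^{d+2}}$.
\end{proof}

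Now fix $n\geq 2$. Points of $\C^n$ are written as $(z,w)$, where
$z\in\C^{n-1}=\R^d$, $d=2n-2$, and $w\in\C=\R^2$. We use the parameters
\[
  J=5n^2,\quad \Lambda=\Lambda_n=\lambda_J,\quad
  \varepsilon=\Lambda^{-6},\quad \tau=\Lambda^{-9},\quad
  \kappa=\Lambda^{7\cdot4^n}.
\]
Let $\mathcal P$ be the packing of Lemma \ref{lem:greedy}. Define
$h=1-q_\beta$ on each $\beta\in\mathcal P$ and $h=0$ elsewhere. The function
$h$ has Lipschitz constant at most $2\Lambda^{6\cdot 4^n}\leq\tau\kappa$. For a
uniformly distributed point of $\beta$, the value of $q_\beta$ has density
$(n-1)t^{n-2}\leq n-1$ on $[0,1]$. So if $x$ is uniformly distributed in
$\R^d/\Z^d$ and $2\tau<a<1$, then
\begin{equation}\label{eq:distribution}
  \Pr\big(h(x)<a\big)\leq\varepsilon+(n-1)a,\qquad
  \Pr\big(|h(x)-a|\leq2\tau\big)\leq 4n\tau .
\end{equation}

In the $w$-plane we set up a hierarchy of squares in which the defects of one
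level are repaired on the next. This idea is borrowed from the theory of
fault-tolerant computation, see G\'acs \cite{Gacs}. For $0\leq i\leq J$ let
$S_i=\lambda_i/2$, and call the closed squares of the grid $S_i\Z^2$ the
\emph{$i$-blocks}. For $i\geq1$, an $i$-block consists of $\lambda_{i-1}^2$
blocks of level $i-1$, its \emph{parts}, which we order lexicographically. Put
\[
  \mu_0=2,\quad\sigma_0=1,\qquad
  \mu_i=\lambda_{i-1},\quad\sigma_i=S_{i-1}=S_i/\mu_i\quad(1\leq i\leq J),
\]
and
\[
   a_i=\frac1{2n\mu_i},\qquad R_i=\frac{\sigma_i}{\sqrt{a_i}}
   \qquad(0\leq i\leq J).
\]
Since $\mu_i\leq\sqrt\Lambda$ and $\sqrt\Lambda\geq 24n$, we have
\begin{equation}\label{eq:sizes}
  a_i\geq 2/\Lambda>2\tau,\qquad \varepsilon+(n-1)a_i\leq1/\mu_i .
\end{equation}

To each $i$-block $Q$ we attach $18$ \emph{trials} $\alpha=(Q,s,t)$ of level
$i$, where $s\in\{1,2\}$ and $t\in\{1,\dots,9\}$. Each trial has a shift
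$x_\alpha\in\R^d/\Z^d$, to be chosen later, and with it a packing and a
function
\[
  \mathcal P_\alpha=\{\kappa^{-i}(\beta+x_\alpha):\beta\in\mathcal P\},\qquad
  h_\alpha(z)=h(\kappa^iz-x_\alpha).
\]
The function $h_\alpha$ is $\Z^d$-periodic, it equals $1-q_\beta$ on each
$\beta\in\mathcal P_\alpha$, and it has Lipschitz constant at most
$\tau\kappa^{i+1}$.

\begin{definition}\label{def:good}
Let $z\in\R^d$. A trial $\alpha$ of level $i$ \emph{succeeds} at $z$ if
$h_\alpha(z)\geq a_i$. The remaining notions are defined by recursion on the
level.
\begin{enumerate}
\item[{\rm i)}] The only \emph{target} of a $0$-block is the block itself. For
$i\geq1$, the targets of an $i$-block at $z$ are its parts which are not good
at $z$.
\item[{\rm ii)}] A block $Q$ is \emph{good} at $z$ if it has $u\leq2$ targets
at $z$ and, for every $s$ with $1\leq s\leq u$, one of the nine trials
$(Q,s,t)$ succeeds at $z$.
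\end{enumerate}
A $J$-block is \emph{safe} at $z$ if it is good at $z$ and
$|h_\alpha(z)-a_i|>2\tau$ for all $i$ and all trials $\alpha$ attached to the
$i$-blocks contained in it.
\end{definition}

Let $\alpha=(Q,s,t)$ have level $i$, and let $\beta\in\mathcal P_\alpha$ have
centre $z_\beta$. If $Q$ has at least $s$ targets at $z_\beta$, let $c$ be the
centre of the $s$-th one and form the ellipsoid
\[
  E(\alpha,\beta)=\Big\{(z,w):q_\beta(z)+\frac{|w-c|^2}{R_i^2}\leq1\Big\}.
\]
Let $\mathcal E$ be the family of all these ellipsoids. Their diameters are
bounded.

\begin{lemma}\label{lem:first}
For every choice of the shifts the following holds.
\begin{enumerate}
\item[{\rm i)}] $\mathcal E$ is a union of $720n^2+864n+144$ packings.
\item[{\rm ii)}] If a $J$-block $Q$ is safe at $z_0$ and
$|z-z_0|\leq\kappa^{-J-1}$, then $\{z\}\times Q$ is covered by the
$\Lambda^{-1}$-cores of members of $\mathcal E$.
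\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $m_i=\lfloor 2R_i/S_i\rfloor+2$. Classify the ellipsoids $E(\alpha,\beta)$,
$\alpha=(Q,s,t)$, by the level $i$, by $s$ and $t$, and by the position of $Q$
in its grid modulo $m_i\Z^2$. Consider two members of one class. If they belong
to the same block, their projections to $\C^{n-1}$ are disjoint. Otherwise the
blocks have distance at least $(m_i-1)S_i>2R_i$, and the projections to the
$w$-plane are disjoint. So every class is a packing. We have
$m_i^2\leq 8R_i^2/S_i^2+8$, where $R_0^2/S_0^2=4n$ and $R_i^2/S_i^2=2n/\mu_i$
for $i\geq1$. As $\sum_{i\geq1}1/\mu_i<1$, the number of classes is
\[
   18\sum_{i=0}^Jm_i^2\leq18\big(48n+8(J+1)\big)=720n^2+864n+144 .
\]

ii) Only trials attached to blocks in $Q$ will occur. For these,
$|h_\alpha(z)-h_\alpha(z_0)|\leq\tau$. Hence the same trials succeed at $z$ and
at $z_0$, the block $Q$ is good at $z$, and
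\begin{equation}\label{eq:margin}
   |h_\alpha(z)-a_i|>\tau\quad\text{for every trial $\alpha$ of level $i$},
   \quad 0\leq i\leq J.
\end{equation}
We show by induction on $i$ that $\{z\}\times Q'$ is covered whenever
$Q'\subset Q$ is an $i$-block which is good at $z$. Its good parts are covered
by the induction hypothesis, so it remains to cover its targets. Let $P$ be the
$s$-th target of $Q'$ at $z$. Some trial $\alpha=(Q',s,t)$ succeeds at $z$, so
$q_\beta(z)\leq1-a_i$ for a ball $\beta\in\mathcal P_\alpha$. We have
$|z-z_\beta|\leq\kappa^{-i}$, and therefore the function of any trial of level
below $i$ changes by at most $\tau$ between $z$ and $z_\beta$. By
\eqref{eq:margin}, $Q'$ has the same targets at $z_\beta$ as at $z$. Thus
$E=E(\alpha,\beta)$ is defined, with $c$ the centre of $P$. The square $P$ has
side $\sigma_i$, so for $w\in P$ we obtain from \eqref{eq:sizes}
\[
   q_E(z,w)\leq1-a_i+\frac{\sigma_i^2}{2R_i^2}=1-\frac{a_i}2\leq1-\frac1\Lambda .
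   \qedhere
\]
\end{proof}

Next we choose the shifts so that unsafe blocks are rare at all points $z_0$ of
a fine net simultaneously. Let
\[
  \Gamma=\Lambda^2S_J\,\Z^2,\qquad
  Z=\frac{\kappa^{-J-1}}{2n}\,\Z^d,\qquad
  \nu=14n(J+2)4^n+1 .
\]
Every point of $\R^d$ is within distance $\frac12\kappa^{-J-1}$ of $Z$.

\begin{lemma}\label{lem:random}
The shifts can be chosen invariant under translation of the blocks by $\Gamma$,
and such that at each $z_0\in Z$ fewer than $\nu$ of the $\Gamma$-classes of
$J$-blocks are unsafe.
\end{lemma}

\begin{proof}
Choose the shifts independently and uniformly for the blocks in one period
square of $\Gamma$, and extend them periodically. Fix $z_0$. Within the period
square the values $h_\alpha(z_0)$ are independent. By \eqref{eq:distribution}
and \eqref{eq:sizes}, a trial of level $i$ fails with probability at most
$1/\mu_i$.

We claim that the probability $p_i$ that a given $i$-block is not good at $z_0$
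satisfies $p_i\leq\lambda_i^{-6}$. Indeed $p_0\leq2^{-9}$. Let $i\geq1$ and
$\lambda=\lambda_{i-1}=\mu_i$. The $\lambda^2$ parts of the block are good or
not independently of each other and of the trials attached to the block itself.
If the block is not good, then it has at least three targets, or the nine trials
belonging to one of its targets all fail. Hence
\[
  p_i\leq\binom{\lambda^2}{3}p_{i-1}^3+\lambda^2p_{i-1}\lambda^{-9}
     \leq\frac{\lambda^{-12}}6+\lambda^{-13}\leq\lambda^{-12}=\lambda_i^{-6}.
\]
Since $S_i\geq2^i$, the blocks contained in a $J$-block carry
$18\sum_i(S_J/S_i)^2\leq6\Lambda^2$ trials. By \eqref{eq:distribution}, a
$J$-block is thus unsafe with probability at most
\[
   \Lambda^{-6}+6\Lambda^2\cdot4n\tau\leq2\Lambda^{-6}.
\]
The $\Lambda^4$ classes of $J$-blocks are independent. So at least $\nu$ of
them are unsafe at $z_0$ with probability at most
$(\Lambda^4\cdot2\Lambda^{-6})^\nu\leq\Lambda^{-\nu}$. Finally, safety depends
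only on $z_0$ modulo $\Z^d$, and
\[
   |Z/\Z^d|=(2n\kappa^{J+1})^d\leq\kappa^{2n(J+2)}=\Lambda^{\nu-1}.
\]
The union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induction}]
For $n=1$ take the discs of radius $1$ centred at $\Z^2$ and classify their
centres modulo $3\Z^2$.

Let $n\geq2$, and choose the shifts by Lemma \ref{lem:random}. Put
$\vartheta=\sqrt{2\Lambda_{n-1}}$. We have $\nu\leq2^{10n-5}$: for $n=2$ this
reads $9857\leq32768$, and $\nu$ grows by a factor less than $2^{10}$ when $n$
increases by one. Since $3\vartheta\leq\Lambda_{n-1}^2$ and
$\Lambda=\Lambda_{n-1}^{2^{10n-5}}$, it follows that
\begin{equation}\label{eq:room}
   (3\vartheta)^\nu\leq\Lambda^2 .
\end{equation}

For $z_0\in Z$ we group the blocks which are unsafe at $z_0$ into well
separated clusters. Start with $\rho=S_J$ and the set $C\subset\C/\Gamma$ of
their centres. As long as two points of $C$ have distance at most
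$2\vartheta\rho$, delete one of them and replace $\rho$ by $3\vartheta\rho$.
Throughout, the closed discs of radius $\rho$ about $C$ cover the unsafe
blocks. There are fewer than $\nu$ steps, so at the end
$2\vartheta\rho<\Lambda^2S_J$ by \eqref{eq:room}. Lifting to the plane, we get a
radius $\rho(z_0)\leq\Lambda^2S_J$ and a set $C(z_0)\subset\C$ such that the
closed discs of radius $\rho(z_0)$ about $C(z_0)$ cover all $J$-blocks which are
unsafe at $z_0$, while those of radius $\vartheta\rho(z_0)$ are pairwise
disjoint.

Let $\mathcal F$ be the family given by the induction hypothesis, scaled so that
all diameters are at most $\frac12\kappa^{-J-1}$. For $F\in\mathcal F$ choose
$z_F\in Z$ within distance $\kappa^{-J-1}$ of all points of $F$, and form the
ellipsoids
\[
  E(F,c)=\Big\{(z,w):q_F(z)+\frac{|w-c|^2}{\vartheta^2\rho(z_F)^2}\leq1\Big\},
  \qquad c\in C(z_F).
\]
Their diameters are bounded. For fixed $F$ they are disjoint, and they all
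project onto $F$. So they can be divided into $k_{n-1}$ packings, according to
the packing which contains $F$. Together with $\mathcal E$ this makes $k_n$
packings, by Lemma \ref{lem:first} i).

Given $(z,w)$, choose $F$ with $q_F(z)\leq1-\Lambda_{n-1}^{-1}$ and a $J$-block
$Q$ containing $w$. If $Q$ is safe at $z_F$, then Lemma \ref{lem:first} ii)
applies. Otherwise $|w-c|\leq\rho(z_F)$ for some $c\in C(z_F)$, and for
$E=E(F,c)$ we find
\[
   q_E(z,w)\leq1-\frac1{\Lambda_{n-1}}+\frac1{\vartheta^2}
   =1-\frac1{2\Lambda_{n-1}}\leq1-\frac1{\Lambda_n}.\qedhere
\]
\end{proof}

\section{Changing charts and joining balls}
A \emph{closed ball} in an $n$-dimensional complex manifold is a set
$\varphi(\cB)$, where $\varphi$ is an injective holomorphic map on a
neighbourhood of $\cB$. We use the same name for $\varphi$ itself. An ellipsoid
contained in a chart is a closed ball. The next lemma rests on the general
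position arguments which are customary for coloured coverings in dimension
theory (cf.~\cite{Ostrand}).

\begin{lemma}\label{lem:charts}
Suppose that every compact subset of $\C^n$ is covered by the interiors of
finitely many arbitrarily small ellipsoids which form $k$ packings. Then every
complex manifold $M$ of dimension $n$ is covered by the interiors of a locally
finite family of closed balls which form $k+2n$ packings.
\end{lemma}

\begin{proof}
We say that finitely many compact smooth real hypersurfaces are in
\emph{general position} if, at each point, the normals of those passing through
it are linearly independent. Then no point lies on more than $2n$ of them. By
Sard's theorem, applied on each of their intersections, general position is
preserved when we add the boundary of an ellipsoid in a chart after almost any
small change of its size.

Choose a locally finite sequence of relatively compact charts $V_i$ and compact
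sets $X_i\subset V_i$ which cover $M$. In step $i$ we add finitely many closed
balls in $V_i$, so that the interiors of the balls chosen so far cover $X_i$
and their boundaries are in general position. Every ball receives one of $k+2n$
colours, and intersecting balls receive different colours.

Let $\mathcal A$ be the family present before step $i$, and let $Y$ be the
compact set of points of $X_i$ which are not interior to a member of
$\mathcal A$. A point of $Y$ can lie in a member of $\mathcal A$ only on its
boundary. We first construct auxiliary finite coverings
$\mathcal C_1,\dots,\mathcal C_k$ of $Y$ by coloured compact \emph{cells}. To
obtain $\mathcal C_r$, cover $Y$ by the interiors of small round balls
$D_1,\dots,D_p$ in the chart $V_i$. We require their boundary spheres, the
spheres used for $\mathcal C_1,\dots,\mathcal C_{r-1}$, and the boundaries of
the members of $\mathcal A$ to be jointly in general position. The cells are
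\[
   (Y\cap D_l)\setminus\bigcup_{l'<l}\mathrm{int}\,D_{l'},\qquad 1\leq l\leq p .
\]
A point in $t$ of these cells lies on at least $t-1$ of the spheres
$\partial D_l$. Hence each point of $Y$ belongs to at most $2n+r-1$ members of
$\mathcal A\cup\mathcal C_1\cup\dots\cup\mathcal C_{r-1}$. By compactness,
every sufficiently small subset of $Y$ meets at most $2n+r-1<k+2n$ of these
members. So if the $D_l$ are small enough, each cell of $\mathcal C_r$ can be
given a colour which differs from the colours of all members of
$\mathcal A\cup\mathcal C_1\cup\dots\cup\mathcal C_{r-1}$ meeting it.

Now cover $Y$ by the interiors of ellipsoids in $V_i$ which meet $Y$ and form
packings $\mathcal E_1,\dots,\mathcal E_k$. Take them so small that no union of
one or two intersecting ellipsoids meets two disjoint members of
$\mathcal A\cup\mathcal C_1\cup\dots\cup\mathcal C_k$. Give
$E\in\mathcal E_r$ the colour of a cell $C_E\in\mathcal C_r$ meeting $E$. If $E$
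meets $A\in\mathcal A$, then so does $C_E$, and the colours of $E$ and $A$
differ. If $E$ meets another ellipsoid $E'\in\mathcal E_{r'}$, then $r\neq r'$
and $C_E$ meets $C_{E'}$, so again the colours differ. Finally, discard the cells
and the auxiliary spheres, and shrink the new ellipsoids slightly, one after the
other, to bring their boundaries into general position with the earlier ones.
This completes step $i$.
\end{proof}

It remains to enclose a packing in one ball. For finite families of coordinate
balls this is done in \cite{S6}. We need locally finite families and therefore
give a proof. It uses the extension operator of Roper and Suffridge
\cite{RoperSuffridge}, applied to a planar dumbbell of the kind employed in
\cite{DFW}. Let $e_1$ be the first unit vector and
\[
   X=\cB\cup[1,2]e_1\cup(\cB+3e_1)\subset\C^n .
\]

\begin{lemma}\label{lem:dumbbell}
Let $W$ be a neighbourhood of $X$, $0<r<1$ and $\eta>0$. There is a closed ball
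$\Theta$ in $W$ with $|\Theta(z)-z|<\eta$ on $r\cB$ and
$\Theta(B)\supset r\cB+3e_1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the unit disc. For $0<\delta<1$ consider the simply connected
domain
\[
  D_\delta=\Delta\cup(\Delta+3)\cup
  \{0<\mathrm{Re}\,w<3,\ |\mathrm{Im}\,w|<\delta\}.
\]
Let $f_\delta:\Delta\to D_\delta$ be the Riemann map with $f_\delta(0)=0$ and
$f_\delta'(0)>0$, and let
$\rho_\delta(f_\delta(\zeta))=(1-|\zeta|^2)|f_\delta'(\zeta)|$ be the conformal
radius of $D_\delta$. The map
\[
   \Theta_\delta(\zeta,z')=\big(f_\delta(\zeta),\,f_\delta'(\zeta)^{1/2}z'\big)
\]
takes $B$ biholomorphically onto
$\Omega_\delta=\{(w,w'):w\in D_\delta,\ |w'|^2<\rho_\delta(w)\}$. The Schwarz
lemma gives $\rho_\delta(w)\geq1-|w-3|^2$ on $\Delta+3$, so
$\Omega_\delta\supset B+3e_1$.

Let $\delta\to0$. By Carath\'eodory's kernel theorem, $f_\delta$ tends to the
identity locally uniformly, and so does $\Theta_\delta$. In particular,
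$\rho_\delta\to1-|w|^2$ locally uniformly on $\Delta$ and, by symmetry,
$\rho_\delta\to1-|w-3|^2$ locally uniformly on $\Delta+3$. Moreover
$\rho_\delta(w)\leq4\,\dist(w,\partial D_\delta)$ by Koebe's theorem, so
$\rho_\delta(w_\delta)\to0$ whenever $w_\delta$ tends to a point outside the two
open discs. Thus every limit point of the sets $\Omega_\delta$ lies in $X$, and
$\Omega_\delta\subset W$ for small $\delta$. Fix a sufficiently small $\delta$
and put $\Theta(z)=\Theta_\delta(tz)$ with $t<1$ close to $1$.
\end{proof}

We shall use the following case of a result of Forstneri\v c
\cite[Lemma 3.3]{Forstneric}. Let $K\subset S\subset\C^n$ be polynomially
convex compact sets such that $S\setminus K$ is a smooth arc. Let $f$ be a map
into a complex manifold $U$ which is holomorphic near $K$ and smooth on the arc.
Then the graph of $f$ over $S$ has a Stein neighbourhood in $\C^n\times U$.
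Distances in a manifold refer to a fixed complete Riemannian metric.

\begin{lemma}\label{lem:two}
Let $\varphi_0,\varphi_1$ be disjoint closed balls in a connected open subset
$U$ of an $n$-dimensional complex manifold, and let $0<r<1$, $\eta>0$. There is
a closed ball $\psi$ in $U$ with $\dist(\psi,\varphi_0)<\eta$ on $r\cB$ and
$\psi(B)\supset\varphi_1(r\cB)$.
\end{lemma}

\begin{proof}
Choose $R\in(1,3/2)$ such that $\varphi_0$ and $\varphi_1$ embed a neighbourhood
of $R\cB$ into $U$ with disjoint images. Put
\[
   K=R\cB\cup(R\cB+3e_1),\qquad S=K\cup[0,3]e_1,
\]
and let $Y\subset\C$ be the image of $S$ under the first coordinate. The set $Y$
has connected complement. By Mergelyan's theorem, each of its two discs and each
of its remaining points is a peak set for the uniform closure of the polynomials
on $Y$. The parts of $S$ above these sets are convex, so $S$ is polynomially
convex. The same holds for $K$.

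Define $f=\varphi_0$ near $R\cB$ and $f=\varphi_1(\,\cdot-3e_1)$ near
$R\cB+3e_1$. Since $U\setminus f(K)$ is connected, $f$ extends to an injective
map $S\to U$ which is a smooth immersion on $[0,3]e_1$. Embed a Stein
neighbourhood of its graph as a closed submanifold of some $\C^N$, and take a
holomorphic retraction onto it from a neighbourhood. This yields a
factorisation $f=p\circ F$, where $F$ has values in $\C^N$, is holomorphic near
$K$ and smooth on $[0,3]e_1$, and $p$ is a holomorphic map from a neighbourhood
of $F(S)$ to $U$.

Near $K$ write $F(z)=F(z_1,0)+\sum_{j\geq2}z_jG_j(z)$ with holomorphic $G_j$.
Approximate the $G_j$ on $K$ by polynomial maps, using the Oka--Weil theorem.
Approximate the derivative of $F(\,\cdot\,,0)$ on $Y$ by polynomial maps, using
Mergelyan's theorem, and integrate. After composition with $p$ we obtain
holomorphic maps $g$, each defined near $S$, which converge to $f$ uniformly on
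$K$ and in $C^1$ on $[0,3]e_1$. By Cauchy's estimates they also converge in
$C^1$ near the two unit balls in $X$.

Every sufficiently close $g$ is injective on $X$. Otherwise, pairs of distinct
points with equal images would converge to a single point of $X$, since $f$ is
injective. Near a point of the two balls this contradicts the invertibility of
$df$, and near any other point of $X$ it contradicts the fact that $f$ is an
immersion on the segment. Fix such a $g$, so close that $dg$ is invertible on
the two balls and $g$ is an immersion on the segment. On the line $\C e_1$, the
Jacobian of $g$ has only finitely many zeros near $[1,2]e_1$. Hence, for all
sufficiently small real $t\neq0$, the map $g(\,\cdot+ite_1)$ has non-zero
Jacobian on $X$. By the argument just given it is still injective on $X$. We
replace $g$ by this map, which is injective on a neighbourhood $W$ of $X$.

Choose $r'\in(r,1)$ in advance. If $g$ is close enough to $f$ on the two balls,
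then $\dist(g,\varphi_0)<\eta/2$ on $\cB$, and
$g(r'\cB+3e_1)\supset\varphi_1(r\cB)$ by Brouwer's theorem. Now take
$\psi=g\circ\Theta$, with $\Theta$ from Lemma \ref{lem:dumbbell} for $W$, $r'$
and a sufficiently small tolerance.
\end{proof}

\begin{corollary}\label{cor:join}
Let $A_0,A_1,\dots$ be a finite or locally finite packing of closed balls in a
connected complex manifold $M$, and let $K_i\subset\mathrm{int}\,A_i$ be
compact. Then $\bigcup_iK_i$ lies in an open set biholomorphic to $B$.
\end{corollary}

\begin{proof}
The sets $U_i=M\setminus\bigcup_{l>i}A_l$ are open, and they are connected
because the $A_l$ have connected collars. We construct closed balls $\psi_i$ in
$U_i$ with $\psi_i(B)\supset L_i:=K_0\cup\dots\cup K_i$, starting with a
parametrisation $\psi_0$ of $A_0$. Given $\psi_i$, choose $r_i\in(1-2^{-i},1)$,
larger than the previous radii, with $L_i\subset\psi_i(r_iB)$. Put
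$r_i'=(1+r_i)/2$. There is $\eta_i>0$ such that every holomorphic map $B\to M$
within $2\eta_i$ of $\psi_i$ on $r_i'\cB$ is injective on $r_iB$ and has $L_i$
in its image. We may assume $\eta_i\leq\eta_{i-1}/2$ for $i\geq1$. Lemma
\ref{lem:two}, applied in $U_{i+1}$ to $\psi_i$ and $A_{i+1}$, gives a closed
ball $\psi_{i+1}$ within $\eta_i$ of $\psi_i$ on $r_i'\cB$ with
$K_{i+1}\subset\psi_{i+1}(B)$. Then also $L_{i+1}\subset\psi_{i+1}(B)$.

For a finite packing we take the last $\psi_i(B)$. Otherwise the $\psi_i$
converge locally uniformly to a holomorphic map $\Psi:B\to M$, which is within
$2\eta_i$ of $\psi_i$ on $r_i'\cB$ for every $i$. So $\Psi$ is injective and its
image contains all $L_i$.
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem \ref{thm:ellipsoids}]
Scale the family of Proposition \ref{prop:induction} and pass to a finite
subfamily whose interiors cover $X$. It remains to check that
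$k_n+2n\leq600n^3$. The left side is $11$ for $n=1$ and $4765$ for $n=2$. For
$n\geq3$ its increment $720n^2+864n+146$ is smaller than the increment
$1800n^2-1800n+600$ of the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
By Theorem \ref{thm:ellipsoids} and Lemma \ref{lem:charts}, $M$ is covered by
the interiors of a locally finite family of closed balls $A$ which form at most
$600n^3$ packings. Shrink this covering to a covering by compact sets
$K_A\subset\mathrm{int}\,A$, and apply Corollary \ref{cor:join} to each packing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domains}]
At a point $p\in\partial D$ of largest norm, $\partial D$ is strongly convex and
the tangent hyperplane meets $\overline D$ only in $p$. By a theorem of Deng,
Guan and Zhang \cite[Theorem 4.1]{DGZ}, the squeezing function of $D$ tends to
$1$ at such a point. In particular, for every $r<1$ there is an injective
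holomorphic map $f:D\to B$ with $rB\subset f(D)$. Let $\Psi_j:B\to M$ be the
embeddings given by Theorem \ref{thm:manifolds}. As $M$ is compact, the sets
$\Psi_j(rB)$ cover $M$ for some $r<1$, and then so do the sets $\Psi_j(f(D))$.
\end{proof}

\section{Avoiding round balls}
To prove the lower bound we steer towards an uncovered point one scale at a
time, in the manner of Schmidt's game \cite{Schmidt}. Volumes are controlled by
Blichfeldt's inequality \cite{Blichfeldt}: if points $y_j\in\R^d$ have mutual
distances at least $2\rho$, then
\[
   \sum_j\max\Big\{0,\,1-\frac{|y-y_j|^2}{2\rho^2}\Big\}\leq1
   \qquad\text{for all }y\in\R^d .
\]
Integration shows that a ball of radius $R$ contains at most
\begin{equation}\label{eq:blichfeldt}
   \frac{d+2}2\Big(\frac{R+\sqrt2\rho}{\sqrt2\rho}\Big)^d
\end{equation}
of the points $y_j$.

\begin{proof}[Proof of Proposition \ref{prop:round}]
Let $d=2n$, $\theta=1/(8d^2)$ and $\ell_i=\theta^i$, and write $B(x,R)$ for the
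ball with centre $x$ and radius $R$. A ball of the covering is of \emph{class}
$i\geq1$ if its radius lies in $(2d\ell_{i+1},2d\ell_i]$. Since
$2d\ell_2=1/(256n^3)$, every ball has a class and class $1$ is empty. Enlarge the
balls of class $i$ about their centres by the factor $1+1/d$, and let $U_i$ be
the union of the enlarged balls.

Let $D$ be a ball of radius $R\geq\ell_{i-1}$. Split class $i$ into
$O(n\log2n)$ subclasses, each with radii in an interval $[\rho,(1+1/d)\rho]$,
where $\rho\leq2d\ell_i\leq R/(4d)$. Consider the balls of one subclass in one
packing whose enlargements meet $D$. Their centres lie within $R+9\rho/4$ of the
centre of $D$. By \eqref{eq:blichfeldt}, their enlargements have total volume at
most
\[
  \frac{d+2}2\,2^{-d/2}\Big(1+\frac{4\rho}R\Big)^d\Big(1+\frac1d\Big)^{2d}\vol(D)
  \leq e^3(n+1)2^{-n}\vol(D).
\]
Therefore, with an absolute constant $c_0$,
\begin{equation}\label{eq:small}
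   \vol(U_i\cap D)\leq\eta\,\vol(D),\qquad \eta=c_0\,k\,n^2\log(2n)\,2^{-n}.
\end{equation}

Suppose that $\eta<1/8$. Starting from $x_0=0$, we construct points
$x_i\in B(x_{i-1},\ell_i)\setminus U_i$ such that $U_{i+1}$ fills at most half of
$B(x_i,\ell_{i+1})$. The last condition holds for $i=0$, as $U_1$ is empty. Given
$x_{i-1}$, choose $x_i$ uniformly in $B(x_{i-1},\ell_i)$. Then $x_i\in U_i$ with
probability at most $1/2$. The expected fraction of $B(x_i,\ell_{i+1})$ filled by
$U_{i+1}$ is at most
\[
  \frac{\vol\big(U_{i+1}\cap B(x_{i-1},\ell_i+\ell_{i+1})\big)}
       {\vol\, B(x_{i-1},\ell_i)}\leq(1+\theta)^d\eta\leq2\eta
\]
by \eqref{eq:small}. So this fraction exceeds $1/2$ with probability at most
$4\eta<1/2$, and a suitable $x_i$ exists.

The points $x_i$ converge to some $x\in B$, and $|x-x_i|\leq2\ell_{i+1}$. This
distance is less than $1/d$ times the radius of any ball of class $i$. Since
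$x_i\notin U_i$, no such ball contains $x$. Thus $x$ is not covered, a
contradiction. Hence $\eta\geq1/8$.
\end{proof}

\section{Outlook}
The largest value of $b(M)$ in dimension $n$ lies between $2n+1$ and $600n^3$,
and we do not know whether it is $O(n)$. We have made no effort to optimise the
constant. The exponent $3$ has a definite origin. Lemma \ref{lem:greedy} loses a
factor exponential in $n$, and this factor enters the number $\nu$ of unsafe
blocks that may occur together. By \eqref{eq:room}, the hierarchy in dimension
$n$ must then be about $\log\nu$ levels deeper than the one in dimension $n-1$.
This leads to $O(n^2)$ levels in each dimension, and every level uses packings
of its own. A way of reusing packings on different levels would lower the
exponent. In the other direction, it would be very interesting to find a complex
manifold with $b(M)>2n+1$. Proposition \ref{prop:round} shows that round balls
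meet an obstruction far stronger than the topological one, and the question is
whether any part of it survives under arbitrary biholomorphic maps.

\end{document}
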